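\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Idm}{Idm}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\id}{id}

\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the idempotent manifold theorem]{A short proof of the idempotent manifold theorem\\ for cubic forms with radial infinity-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17A30; Secondary 35J94, 58K05}
\keywords{Nonassociative algebras, idempotents, Peirce decomposition, infinity-Laplacian, cubic forms, Morse--Bott functions}

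\begin{abstract}
Fox and Tkachev proved that the nonzero idempotents of a Euclidean radial $\infty$-Hsiang algebra form a compact real analytic manifold, with the Peirce space $\A_e(\frac12)$ as tangent space at $e$, and that the restriction $f$ of its cubic form to the unit sphere is Morse--Bott. We give a short proof of both theorems. On the sphere, the defining equation says that $\theta f-f^3$ is a quadratic form in the gradient of $f$. One differentiation of this scalar identity shows that the degenerate critical point equations follow from the others. The argument needs no power series induction, and it treats idempotents and $2$-nilpotents together.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Cubic forms and metrized algebras}
Let $\A$ be a finite-dimensional real commutative algebra, not assumed associative, with a positive definite inner product for which all the operators $L(x)\colon y\mapsto xy$ are self-adjoint. The trilinear form $\langle xy,z\rangle$ is then symmetric, so the algebra is determined by its cubic form $u(x)=\langle x,x^2\rangle$. With $x^3=x\,x^2$ one has
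\[
\nabla u=3x^2,\qquad \Hess u=6L(x),\qquad
\Delta_\infty u:=\langle(\Hess u)\nabla u,\nabla u\rangle=54\langle x^2,x^3\rangle;
\]
see \cite[Chapter~6]{NTV} for this point of view. Following Fox and Tkachev \cite{FT}, we call $\A$ a \emph{Euclidean radial $\infty$-Hsiang algebra} if, for some constant $\theta\ne0$,
\begin{equation}\label{eq:hsiang}
\langle x^2,x^3\rangle=\theta\,\langle x,x\rangle\,\langle x,x^2\rangle\qquad\text{for all }x\in\A .
\end{equation}
In analytic terms, $\Delta_\infty u=54\,\theta|x|^2u$. The harmonic solutions define Hsiang's cubic minimal cones \cite{Hsiang}. Their maximum sets on the sphere play the role of alternation sets in the approximation problem of \cite{T26}.

\subsection{Idempotents and the main theorems}
Write $\Idm(\A)=\{e\in\A: e^2=e\ne0\}$. The \emph{Peirce spaces} and \emph{Peirce numbers} of $e\in\Idm(\A)$ are
\[
\A_e(\mu)=\ker(L(e)-\mu\id),\qquad n_\mu(e)=\dim\A_e(\mu),\qquad \mu\in\{-1,-\tfrac12,\tfrac12\}.
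\]
The linearization of $x^2=x$ at $e$ has the solution space $\A_e(\frac12)$. In an arbitrary algebra these solutions need not come from curves of idempotents. The main theorem of \cite{FT} says that under \eqref{eq:hsiang} they all do.

\begin{mtheorem}[{\cite[Theorem~1]{FT}}]\label{thm:A}
Suppose that $\A$ is a Euclidean radial $\infty$-Hsiang algebra and that its multiplication is not zero. Then $\theta>0$, and $\Idm(\A)$ is a nonempty compact real analytic submanifold of the sphere $\{\theta|x|^2=1\}$, with
\[
T_e\Idm(\A)=\A_e(\tfrac12)\qquad\text{for every }e\in\Idm(\A).
\]
The component containing $e$ therefore has dimension $n_{1/2}(e)$. Each of $n_{-1}$, $n_{-1/2}$, $n_{1/2}$ is constant on every component.
\end{mtheorem}

Its companion concerns the restriction $f=u|_\Sigma$ to the unit sphere $\Sigma$. A function is \emph{Morse--Bott} if its critical set is a submanifold whose tangent space at each point is the kernel of the Hessian. Put
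\[
M=\sqrt\theta\,\Idm(\A),\qquad \Nil_\Sigma(\A)=\{x\in\Sigma:x^2=0\}.
\]

\begin{mtheorem}[{\cite[Theorem~2]{FT}}]\label{thm:B}
Under the hypotheses of Theorem~\ref{thm:A} the following hold.
\begin{itemize}
\item[(i)] The maximum of $f$ is $\sqrt\theta$. The set $M$ is both the maximum set and the set of all critical points at which $f>0$.
\item[(ii)] The function $f$ is Morse--Bott. Its critical set consists of the disjoint compact real analytic submanifolds $M$, $-M$ and $\Nil_\Sigma(\A)$, on which $f=\sqrt\theta$, $-\sqrt\theta$ and $0$. The Hessian at $\sqrt\theta\,e\in M$ is $3\sqrt\theta\,(2L(e)-\id)|_{e^\perp}$; it has kernel $\A_e(\frac12)$ and is negative definite on $\A_e(-1)\oplus\A_e(-\frac12)$. The Hessian at $x\in\Nil_\Sigma(\A)$ is $6L(x)|_{x^\perp}$, and $T_x\Nil_\Sigma(\A)=\ker L(x)\cap x^\perp$.
\item[(iii)] Intersection with $M$ is a bijection from the components of $\{f>0\}$ to the components of $M$.
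\end{itemize}
\end{mtheorem}

We derive both theorems from one observation. On $\Sigma$, equation \eqref{eq:hsiang} reads
\begin{equation}\label{eq:intro}
\theta f-f^3=\tfrac19\bigl\langle (L(x)+2f\id)\grad f,\ \grad f\bigr\rangle .
\end{equation}
The left side is a polynomial in $f$ with simple roots, and the right side is quadratic in $\grad f$. These two features alone force $f$ to be Morse--Bott (Lemma~\ref{lem:criterion}).

\subsection{Relation to earlier work}
The proof of Theorem~\ref{thm:A} in \cite{FT} starts from a vector identity of degree four, whose linearization gives the Peirce decomposition. That decomposition is used in a Lyapunov--Schmidt reduction of $x^2=x$. The vector identity is then rewritten as a coupled equation for $x^2-x$ and $\theta|x|^2-1$. An induction over Taylor coefficients, followed by analytic continuation, shows that both quantities vanish on the reduced graph. For the $2$-nilpotents the procedure is repeated with a second identity. The case of harmonic $u$ is attributed in \cite{FT,T26} to a monograph of Tkachev in preparation. We have not seen it; according to \cite{FT}, it follows the same strategy.

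We share with \cite{FT} the use of the implicit function theorem and the aim of showing that the degenerate equations are redundant. The vector identities, the coupled equation, the induction and the analytic continuation are replaced by \eqref{eq:intro} and one derivative of it. The Peirce decomposition plays no part in the proof of smoothness, and the $2$-nilpotents need no separate argument. Lemma~\ref{lem:critical} uses the known variational construction of idempotents \cite[Lemma~2.1]{T16}, \cite[Lemmas~3.1 and~4.1]{FT}.

The general principle behind Lemma~\ref{lem:criterion} is also known. Identity \eqref{eq:intro} implies $|f-f(p)|\le C|\grad f|^2$ near each critical point $p$, which is the {\L}ojasiewicz inequality with exponent $\frac12$. Feehan \cite{Feehan} proved that an analytic function with this property is Morse--Bott. Rebjock and Boumal \cite{RB} obtained the analogue for $C^2$ functions near local minima, by showing that the gradient aligns with the nondegenerate directions of the Hessian. A geometric precedent is Wang's theorem \cite{Wang} on the smoothness of the focal varieties of a function with $|\grad f|^2=b(f)$.

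Thus Lemma~\ref{lem:criterion} is a special case of Feehan's theorem, and its proof uses the same kind of alignment as \cite{RB}. We rely on none of these results: an equality, unlike an inequality, can be differentiated, and this gives a direct proof in a few lines. Our contribution is to bring \eqref{eq:hsiang} into the form \eqref{eq:intro} and to derive both theorems from it. The results of \cite{FT} on first integrals of $\dot x=x^2$ are a separate matter and are not treated here.

\subsection{Organization}
Section~\ref{sec:prelim} proves \eqref{eq:intro} and reads off the critical points and the Peirce eigenvalues. Theorem~\ref{thm:A} is proved in Section~\ref{sec:manifold} and Theorem~\ref{thm:B} in Section~\ref{sec:MB}. Section~\ref{sec:final} gives two extensions, which the main proofs do not need.

\medskip\noindent\textbf{Conventions.}~
In Sections~\ref{sec:prelim}--\ref{sec:MB} the algebra $\A$ satisfies the hypotheses of Theorem~\ref{thm:A}. We write $\grad$ for the gradient on $\Sigma$. Submanifolds are embedded, and their components may differ in dimension. Apart from elementary calculus and topology, we use only the analytic implicit function theorem \cite{KP}: if real analytic functions $g_1,\dots,g_r$ vanish at $p$ and have independent differentials there, then near $p$ their common zero set is a real analytic submanifold with tangent space $\bigcap_i\ker(dg_i)_p$ at $p$.

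\section{Preliminaries on the unit sphere}\label{sec:prelim}

\subsection{The spherical identity}
For $x\in\Sigma$, split $x^2$ into its radial and tangential parts:
\begin{equation}\label{eq:split}
x^2=f(x)\,x+\tau(x),\qquad \tau(x)\perp x .
\end{equation}
Since $\nabla u=3x^2$, we have $\grad f=3\tau$. Hence the following lemma is \eqref{eq:intro}.

\begin{lemma}\label{lem:identity}
At every $x\in\Sigma$,
\begin{equation}\label{eq:key}
\theta f-f^3=\langle L(x)\tau,\tau\rangle+2f|\tau|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{eq:split} into \eqref{eq:hsiang}. As $L(x)$ is self-adjoint and $L(x)x=x^2$,
\[
\theta f=\langle L(x)(fx+\tau),\,fx+\tau\rangle
=f^2\langle x^2,x\rangle+2f\langle x^2,\tau\rangle+\langle L(x)\tau,\tau\rangle .
\]
Here $\langle x^2,x\rangle=f$ and $\langle x^2,\tau\rangle=|\tau|^2$.
\end{proof}

\subsection{Critical points}
Setting $\tau=0$ in \eqref{eq:key} determines the critical values.

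\begin{lemma}\label{lem:critical}
We have $\theta>0$ and $\max f=\sqrt\theta$. Every critical value of $f$ is one of $\sqrt\theta$, $-\sqrt\theta$, $0$, and the corresponding sets of critical points are $M$, $-M$, $\Nil_\Sigma(\A)$. At a critical point $x$ with value $c$,
\begin{equation}\label{eq:hessian}
\Hess_xf=3\,(2L(x)-c\id)\big|_{x^\perp}.
\end{equation}
\end{lemma}

\begin{proof}
A point $x\in\Sigma$ with $f(x)=c$ is critical exactly when $x^2=cx$, and then $c(\theta-c^2)=0$ by \eqref{eq:key}. The form $u$ is odd, and it is nonzero because the multiplication is nonzero. So $\max f$ is a positive critical value. This gives $\theta>0$ and $\max f=\sqrt\theta$.

If $x$ is critical with value $\sqrt\theta$, then $x/\sqrt\theta$ is idempotent. Conversely, if $e\in\Idm(\A)$, then $e/|e|$ is critical with the positive value $1/|e|$. This value must be $\sqrt\theta$, so $e/|e|=\sqrt\theta\,e$. The value $-\sqrt\theta$ is handled by oddness, and $c=0$ means $x^2=0$.

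At a critical point $L(x)$ preserves $\R x$, hence also $x^\perp$. Differentiating $\grad f=3(x^2-fx)$ there, where $df=0$, gives \eqref{eq:hessian}.
\end{proof}

\subsection{The Peirce decomposition}
The second-order terms of \eqref{eq:key} determine the spectrum of $L(e)$. This is needed only for the constancy of $n_{-1}$ and $n_{-1/2}$ in Theorem~\ref{thm:A} and for the description of the Hessian in Theorem~\ref{thm:B}(ii).

\begin{lemma}\label{lem:peirce}
If $e\in\Idm(\A)$, then $e^\perp=\A_e(-1)\oplus\A_e(-\frac12)\oplus\A_e(\frac12)$.
\end{lemma}

\begin{proof}
The self-adjoint operator $L(e)$ fixes $e$, so it is diagonalizable on $e^\perp$. Let $y\perp e$ be a unit eigenvector with eigenvalue $\mu$, and put $c=\sqrt\theta$. Along the great circle $ce\cos t+y\sin t$, formula \eqref{eq:hessian} gives
\[
f=c+\tfrac32c(2\mu-1)t^2+O(t^3),\qquad \tau=c(2\mu-1)t\,y+O(t^2).
\]
The coefficients of $t^2$ in \eqref{eq:key} are therefore
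\[
-3c^3(2\mu-1)=c^3(\mu+2)(2\mu-1)^2 .
\]
This is equivalent to $(2\mu-1)(2\mu+1)(\mu+1)=0$.
\end{proof}

\section{The idempotent manifold}\label{sec:manifold}

\subsection{The idea of the proof}
Near a critical point, the equations $\partial f/\partial t_k=0$ in the nondegenerate directions of the Hessian define a manifold. Differentiating \eqref{eq:key} in a degenerate direction shows that the corresponding partial derivative is small compared with the whole gradient. On that manifold the gradient is then small compared with itself, so it is zero.

\subsection{A Morse--Bott criterion}
The argument involves nothing specific to algebras, so we state it for a general manifold.

\begin{lemma}\label{lem:criterion}
Let $f$ be a real analytic function on a real analytic Riemannian manifold. Suppose that
\begin{equation}\label{eq:PB}
P(f)=B(\grad f,\grad f),
\end{equation}
where $P$ is a polynomial without multiple real roots and $B$ is a smooth field of symmetric bilinear forms. Then the critical set of $f$ is a real analytic submanifold, and its tangent space at each point $p$ is $\ker\Hess_pf$.
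\end{lemma}

\begin{proof}
Let $p$ be a critical point. By \eqref{eq:PB}, $f(p)$ is a root of $P$, so $P'(f(p))\ne0$. Choose analytic coordinates $t_1,\dots,t_m$ centered at $p$ in which $\Hess_pf$ is diagonal, with its nonzero entries in the first $r$ places. Denote partial derivatives of $f$ by subscripts. At $p$, the differentials of $f_1,\dots,f_r$ are nonzero multiples of $dt_1,\dots,dt_r$. Hence near $p$ the set
\[
N=\{f_1=\dots=f_r=0\}
\]
is a real analytic submanifold with $T_pN=\ker\Hess_pf$. It contains all nearby critical points. It remains to show that every point of $N$ near $p$ is critical.

In coordinates, \eqref{eq:PB} reads $P(f)=\sum_{i,j}b_{ij}f_if_j$ with smooth coefficients $b_{ij}=b_{ji}$. Differentiate with respect to $t_k$, where $k>r$:
\begin{equation}\label{eq:derivative}
P'(f)\,f_k=\sum_j a_{kj}f_j,\qquad
a_{kj}=\sum_i\Bigl(\frac{\partial b_{ij}}{\partial t_k}\,f_i+2b_{ij}f_{ik}\Bigr).
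\end{equation}
Every $a_{kj}$ vanishes at $p$, because $f_i(p)=0$ and $f_{ik}(p)=0$. Since $P'(f(p))\ne0$, on some neighborhood of $p$ we get
\begin{equation}\label{eq:half}
|f_k|\le\tfrac12\max_j|f_j|\qquad\text{for all }k>r .
\end{equation}
On $N$, inequality \eqref{eq:half} holds trivially for $k\le r$ as well. Taking the maximum over $k$ shows that all the $f_k$ vanish on $N$ near $p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
By \eqref{eq:intro}, Lemma~\ref{lem:criterion} applies to $f$ on $\Sigma$ with
\[
P(s)=\theta s-s^3,\qquad B_x(\xi,\eta)=\tfrac19\langle(L(x)+2f(x)\id)\xi,\eta\rangle\quad(\xi,\eta\in x^\perp).
\]
So the critical set of $f$ is a compact real analytic submanifold of $\Sigma$. By Lemma~\ref{lem:critical}, $\theta>0$ and $f$ takes at most three values on this set. The nonempty maximum set $M$ is therefore open and closed in it. By \eqref{eq:hessian}, the tangent space of $M$ at $\sqrt\theta\,e$ is
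\[
\ker(2L(e)-\id)\cap e^\perp=\A_e(\tfrac12).
\]
Rescaling by $\theta^{-1/2}$ gives the assertions about the manifold $\Idm(\A)$.

Each $n_\mu(e)$ is the nullity of an operator depending continuously on $e$, so it is upper semicontinuous. By Lemma~\ref{lem:peirce} the three numbers have the constant sum $\dim\A-1$. Hence each is locally constant. \qed

\section{The Morse--Bott picture}\label{sec:MB}

Only part (iii) of Theorem~\ref{thm:B} needs a further argument. It uses the standard deformation along gradient lines.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) This is contained in Lemma~\ref{lem:critical}.

(ii) We have just seen that the whole critical set is a compact real analytic submanifold, tangent to the kernel of the Hessian. The sets $M$, $-M$ and $\Nil_\Sigma(\A)$ are its open and closed pieces on which $f=\sqrt\theta$, $-\sqrt\theta$ and $0$. The Hessians are given by \eqref{eq:hessian}. At $\sqrt\theta\,e$ the Hessian acts on the three summands of Lemma~\ref{lem:peirce} by $-9\sqrt\theta$, $-6\sqrt\theta$ and $0$.

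(iii) Let $\Omega$ be a component of $\{f>0\}$. For $0<s<\sqrt\theta$, the set $\Omega_s=\Omega\cap\{f\ge s\}$ is compact, because $\Omega$ is closed in $\{f>0\}$. The vector field $\grad f/|\grad f|^2$ is defined on $\{0<f<\sqrt\theta\}$, and $f$ grows at unit rate along it. The bands $\{a\le f\le s\}$ with $a>0$ are compact, so the trajectory of any $x\in\Omega\setminus\Omega_s$ reaches the level $s$ at time $s-f(x)$, staying in $\Omega$.

Moving each such $x$ to that level and fixing $\Omega_s$ defines a continuous retraction $\Omega\to\Omega_s$. Thus $\Omega_s$ is nonempty and connected. Consequently
\[
\Omega\cap M=\bigcap_{0<s<\sqrt\theta}\Omega_s
\]
is nonempty and connected, being a nested intersection of nonempty compact connected sets. Every component of $M$ lies in a single component of $\{f>0\}$, so $\Omega\cap M$ is a component of $M$, and each component of $M$ arises from exactly one $\Omega$.
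\end{proof}

\section{Concluding remarks}\label{sec:final}

\medskip\noindent\textbf{Forms of higher degree.}~
The Morse--Bott property does not depend on the degree being three. Let $u$ be a form of degree $d\ge2$ with $\Delta_\infty u=\lambda|x|^{2d-4}u$, where $\lambda\ne0$, and let $f=u|_\Sigma$. On $\Sigma$, Euler's formula gives $\nabla u=d\cdot fx+\grad f$ and $(\Hess u)x=(d-1)\nabla u$. The computation of Lemma~\ref{lem:identity} becomes
\[
\lambda f-d^3(d-1)f^3=\bigl\langle(\Hess u+2d(d-1)f\id)\grad f,\ \grad f\bigr\rangle .
\]
By Lemma~\ref{lem:criterion}, $f$ is Morse--Bott, with a real analytic critical set and at most three critical values.

\medskip\noindent\textbf{Other fields.}~
The step from \eqref{eq:derivative} to the vanishing of the gradient is an analytic form of Nakayama's lemma. Its algebraic form gives a positive answer to Question~(4) in \cite[Section~9]{FT}.

\begin{proposition}
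Let $\A$ be a finite-dimensional commutative algebra over a field of characteristic other than $2$, $3$, $5$. Suppose that it has a nondegenerate symmetric bilinear form for which every $L(x)$ is self-adjoint, and that \eqref{eq:hsiang} holds as a polynomial identity, with $\theta\ne0$. Then the scheme $\{x^2=x\}$ is smooth of dimension $n_{1/2}(e)$ at every $e\in\Idm(\A)$.
\end{proposition}

\begin{proof}
Rescale the form so that $\theta=1$. Put $q=\langle x,x\rangle$, $h=\langle x^2,x^2\rangle$ and $D=x^2-x$. Then
\[
\langle xD,D\rangle=qu-2h+u,\qquad \langle D,D\rangle=h-2u+q,\qquad \langle x,D\rangle=u-q,
\]
and therefore
\begin{equation}\label{eq:affine}
(3q-2u-1)(3u-2q)=\langle xD,D\rangle+2\langle D,D\rangle-6\langle x,D\rangle^2 .
\end{equation}
The right side vanishes at $e$ together with its differential, and $u(e)=q(e)$. If $q(e)=0$, the left side would have the nonzero differential $-5\langle e,\cdot\rangle$ at $e$. So $q(e)\ne0$, and $3u-2q$ is a unit in the local ring $(\mathcal O,\mathfrak m)$ of the affine space $\A$ at $e$. Hence
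\[
3q-2u-1=\sum_{i,j}b_{ij}D_iD_j,\qquad b_{ij}\in\mathcal O,
\]
where the $D_i$ are the components of $D$. Let $I\subset\mathcal O$ be the ideal they generate.

Differentiate this equation along $v\in\A_e(\frac12)$. The left side gives $-6\langle D,v\rangle$. The derivative $2xv-v$ of $D$ vanishes at $e$, so the right side gives an element of $\mathfrak mI$. Thus $\langle D,v\rangle\in\mathfrak mI$. By Nakayama's lemma, $I$ is generated by $\langle D,y_1\rangle,\dots,\langle D,y_r\rangle$, where $y_1,\dots,y_r$ is a basis of a complement of $\A_e(\frac12)$. Their differentials at $e$ are the independent linear forms $\langle(2L(e)-\id)y_i,\cdot\rangle$. The Jacobian criterion completes the proof.
\end{proof}

\end{document}
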